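\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
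\newcommand{\mf}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}

\title[Isomorphic classification of anisotropic function spaces]{Isomorphic classification of anisotropic \\ Besov and Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, up to unitary equivalence, the scale of Besov and Triebel-Lizorkin spaces associated to an expansive matrix depends neither on the matrix nor on the dimension. One unitary operator maps all of these spaces simultaneously onto the classical spaces on the line. For the sequence spaces, the operator is a permutation, which proves a corrected form of a conjecture of Triebel. We then determine which members of the whole family are isomorphic as quasi-Banach spaces, for all exponents $0<p,q\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\GL(d,\R)$ be an expansive matrix and let $(\varphi_j)_{j\in\N_0}$ be a Littlewood-Paley system adapted to it, with $\varphi_j=|\det A|^j\varphi(A^j\cdot)$ for $j\ge1$. For $\alpha\in\R$ and $p,q\in(0,\infty]$, the inhomogeneous \emph{Besov space} $\BB^\alpha_{p,q}(A)$ and \emph{Triebel-Lizorkin space} $\FF^\alpha_{p,q}(A)$ are defined by the quasi-norms
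\begin{equation}\label{eq:def}
 \Big\|\big(|\det A|^{\alpha j}\|f*\varphi_j\|_{L^p}\big)_j\Big\|_{\ell^q}
 \qquad\text{and}\qquad
 \Big\|\,\big\|\big(|\det A|^{\alpha j}f*\varphi_j\big)_j\big\|_{\ell^q}\Big\|_{L^p},
\end{equation}
the second of which has to be localized when $p=\infty$. Letting $j$ run through $\Z$ gives the homogeneous spaces. These scales were developed in \cite{B05,BH,B07,B08}. They contain the anisotropic Hardy and local Hardy spaces, and $A=2I_d$ gives the classical spaces of smoothness $d\alpha$.

It is by now well understood when two matrices yield the same \emph{set} of distributions. This was settled for Hardy spaces in \cite{B03}, for Besov spaces in \cite{CF}, and for homogeneous Triebel-Lizorkin spaces in \cite{KVV}. Van Velthoven and Voigtlaender \cite{VV} treated the inhomogeneous case with $p<\infty$: unless the spaces are Lebesgue spaces with $1<p<\infty$, one has $\FF^\alpha_{p,q}(A)=\FF^\alpha_{p,q}(B)$ exactly when $A^*$ and $B^*$ are coarsely equivalent.

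These results leave open whether the anisotropic spaces are new as \emph{quasi-Banach spaces}, and whether their theory can be reduced to the isotropic one. Such a reduction is the purpose of Triebel's \emph{transference method} \cite{T04}, \cite[Section 5.3]{T06}. It works for Besov spaces with diagonal dilations, because their sequence spaces do not see the anisotropy. Triebel conjectured that the Triebel-Lizorkin sequence spaces behave likewise \cite[Conjecture 11]{T04}, and later showed that this fails whenever $p\ne q$ \cite[Proposition 5.26]{T06}. For general matrices and $p\neq q$, two homogeneous sequence spaces coincide only if $A^k=B^k$ for some $k\in\N$ \cite{VV2}. Recently, Bownik and van Velthoven \cite[Section 5]{BV} showed that they agree up to a permutation if $A$ and $B$ are equivalent and $|\det A|=|\det B|$. For equivalent matrices with different determinants, they obtained retractions. In both cases the function spaces are already equal.

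Our first main result shows that transference is possible without any assumption on the matrices.

\begin{theorem}\label{thm:main}
Let $A\in\GL(d,\R)$ and $B\in\GL(n,\R)$ be expansive, with $d,n\in\N$ arbitrary. There is a linear bijection $U$ between the linear spans of the inhomogeneous spaces associated to $A$ and to $B$ such that:
\begin{enumerate}
\item[(i)] $U:L^2(\R^d)\to L^2(\R^n)$ is unitary;
\item[(ii)] $U:\FF^\alpha_{p,q}(A)\to\FF^\alpha_{p,q}(B)$ and $U:\BB^\alpha_{p,q}(A)\to\BB^\alpha_{p,q}(B)$ are isomorphisms for all $\alpha\in\R$ and all $p,q\in(0,\infty]$.
\end{enumerate}
The same holds, with another operator, for the homogeneous spaces.
\end{theorem}

Since $U$ does not depend on the parameters, every embedding theorem and every interpolation formula within the classical scale on the line holds for every expansive matrix. The operator is not canonical, and it need not respect supports or translations. Its construction rests on the fact that Triebel's conjecture becomes true once the cubes are relabeled. Here $\cQ_A$ is the family of dilated cubes, and the sequence spaces are those of Section \ref{sec:seq}.

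\begin{theorem}\label{thm:seq}
For $A$ and $B$ as above, there is a bijection $\pi:\cQ_A\to\cQ_B$ such that $c\mapsto c\circ\pi^{-1}$ is an isomorphism $\ff^\alpha_{p,q}(\cQ_A)\to\ff^\alpha_{p,q}(\cQ_B)$ and $\bb^\alpha_{p,q}(\cQ_A)\to\bb^\alpha_{p,q}(\cQ_B)$ for all $\alpha\in\R$ and $p,q\in(0,\infty]$. This holds in the homogeneous and in the inhomogeneous case.
\end{theorem}

Our second main result determines what remains visible of the parameters.

\begin{theorem}\label{thm:class}
Let $X$ be one of $\BB^\alpha_{p,q}(A)$, $\FF^\alpha_{p,q}(A)$ and let $Y$ be one of $\BB^\beta_{r,s}(B)$, $\FF^\beta_{r,s}(B)$, where $\alpha,\beta\in\R$ and $p,q,r,s\in(0,\infty]$. Each of the two spaces may be homogeneous or inhomogeneous. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ and $Y$ are isomorphic as quasi-Banach spaces;
\item[(ii)] $(p,q)=(r,s)$, and if $p\ne q$, then $X$ and $Y$ are both Besov spaces or both Triebel-Lizorkin spaces.
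\end{enumerate}
\end{theorem}

Several special cases were known. The spaces $\ell^q(\ell^p)$, which model the Besov spaces, are mutually nonisomorphic by Cembranos and Mendoza \cite{CM} and Albiac and Ansorena \cite{AA}. Maurey \cite{Ma} identified the classical and dyadic spaces $H^1$, and M\"uller \cite{Mu} classified $H^1$ on spaces of homogeneous type, which covers $H^1(A)$. The case $q=2$, $1<p<\infty$, reduces to classical facts about $L^p$; see \cite{KP,LP}. We are not aware of an earlier classification of the full Triebel-Lizorkin scale, even for $A=2I_d$.

The proof of Theorem \ref{thm:seq} replaces the identity map of $\R^d$, which underlies \cite{VV2,BV}, by a discontinuous rearrangement of $\R^d$ onto $\R$ built from the dyadic cubes of \cite{Ch,HK}. A bijection is then obtained by the Schr\"oder-Bernstein argument, as in \cite{BV} and in the theory of unconditional bases \cite{Wo}. To pass to function spaces, we carry out Pe{\l}czy\'nski's decomposition method \cite{Pe} with operators that are isometric on $L^2$ and bounded on the entire scale. No wavelet basis for $A$ is needed. The necessity in Theorem \ref{thm:class} uses disjointification in the manner of Kadec and Pe{\l}czy\'nski \cite{KP}. When $p=\infty$ or $q=\infty$, operators need not be given by matrices, and we use random selections instead of gliding humps.

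Sections \ref{sec:cubes} and \ref{sec:spaces} concern cubes and function spaces, respectively. Section \ref{sec:suff} constructs the isomorphisms, and Section \ref{sec:nec} shows that there are no others. One routine verification is deferred to the appendix.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the relevant variables, and $a\asymp b$ if also $b\lesssim a$. The measure of a set $E$ is $|E|$, and inclusions between measurable sets are understood up to null sets. We put $\N=\{1,2,\dots\}$ and $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. The symbol $\cong$ denotes isomorphism of quasi-Banach spaces. A space $X$ is \emph{complemented} in $Y$ if $RT=\id_X$ for some bounded operators $T:X\to Y$ and $R:Y\to X$.

\section{Expansive matrices and systems of cubes}\label{sec:cubes}

\subsection{Expansive dilations}
A matrix $A\in\GL(d,\R)$ is \emph{expansive} if all its eigenvalues have modulus greater than one. It then has a symmetric quasi-norm $\rho_A$ with $\rho_A(Ax)=|\det A|\rho_A(x)$, whose balls $\mathcal B_A(x,r)$ are open ellipsoids of measure $\asymp r$; see \cite[Chapter 1, Section 2]{B03}.

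We put $\JJ=\Z$ in the homogeneous case and $\JJ=\N_0$ in the inhomogeneous case. Up to Section \ref{sec:models}, one of these two cases is fixed throughout.

\subsection{Systems of cubes}
Let $\cQ_A$ consist of the sets
\[
 Q_{j,k}=A^{-j}([0,1)^d+k),\qquad j\in\JJ,\ k\in\Z^d .
\]
We call $j$ the \emph{generation} of $Q_{j,k}$. The system of dyadic intervals, which belongs to $d=1$ and $A=2$, is denoted by $\cD$. We also need the system $\cQ_A^\infty$ of all sets $\{m\}\times Q\subseteq\N\times\R^d$ with $m\in\N$ and $Q\in\cQ_A$. A \emph{cube system} is a family of the form $\cQ_A$ or $\cQ_A^\infty$. It has the following properties:
\begin{enumerate}
\item[(q1)] the cubes of generation $j$ are pairwise disjoint and have measure $|\det A|^{-j}$;
\item[(q2)] for each $m\in\N$ there is $N\in\N$ such that every cube of any generation $j$ contains at least $m$ cubes of generation $j+N$.
\end{enumerate}

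\subsection{Rearrangements}
A \emph{rearrangement} between two measure spaces is a measure-preserving isomorphism $\tau$ of their algebras of measurable sets modulo null sets. It induces isometries of all $L^p$ spaces, which commute with pointwise operations. Two cube systems $\cQ$ and $\cP$ are called \emph{commensurable} if there are a rearrangement $\tau$ and a constant $c>0$ such that
\begin{itemize}
\item for every $Q\in\cQ$, the set $\tau Q$ contains some $P\in\cP$ with $|P|\ge c|Q|$;
\item every $P\in\cP$ contains a set $\tau Q$ with $Q\in\cQ$ and $|Q|\ge c|P|$.
\end{itemize}
This is an equivalence relation.

\begin{proposition}\label{prop:comm}
Any two cube systems are commensurable.
\end{proposition}

\begin{proof}
A cube contained in a set of measure at most one has nonnegative generation. It therefore suffices to treat $\JJ=\Z$.

\smallskip\noindent\textbf{Step 1.} \emph{($\cQ_A$ and $\cD$.)}
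For small $\delta>0$, apply \cite[Theorem 2.2]{HK} to the quasi-metric $\rho_A(x-y)$ and to maximal $\delta^n$-separated sets containing $0$. This yields Borel partitions $\cR_n$ of $\R^d$, $n\in\Z$, such that $\cR_{n+1}$ refines $\cR_n$ and
\[
 \mathcal B_A(z_R,c_1\delta^n)\subseteq R\subseteq\mathcal B_A(z_R,C_1\delta^n),\qquad R\in\cR_n ,
\]
with $c_1,C_1$ independent of $\delta$. One member $R_n^0$ of $\cR_n$ has center $0$. Thus $|R|\asymp\delta^n$ for $R\in\cR_n$, and the sets $R_n^0$ increase to $\R^d$ as $n\to-\infty$. We take $\delta$ so small that $|R^0_{n-1}|\ge2|R^0_n|$.

Assign to each $R$ a half-open interval $I_R$ of length $|R|$, in such a way that the intervals of the children of $R$ partition $I_R$. To do so, first choose the intervals of the sets $R^0_n$, $n\le0$. Place each of them alternately at the left and at the right end of the next larger one, so that they exhaust $\R$. All other intervals are then obtained by subdivision.

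Every open subset of $\R^d$ is a disjoint union of sets $R$. Hence finite unions of such sets are dense among the sets of finite measure, for the distance $|E\triangle E'|$. The same holds for the intervals $I_R$ in $\R$. So $R\mapsto I_R$ extends to a rearrangement $\tau$.

A cube $Q\in\cQ_A$ contains a $\rho_A$-ball of radius $\asymp|Q|$ and has $\rho_A$-diameter $\lesssim|Q|$, and the same is true of the sets $R$. Consequently, every $Q$ contains an $R$ of comparable measure, and conversely. Likewise, every dyadic interval contains an $I_R$ of comparable length, and conversely. Thus $\cQ_A$ and $\cD$ are commensurable. Applying $\tau$ on each copy of $\R^d$ shows the same for $\cQ_A^\infty$ and $\cD^\infty$.

\smallskip\noindent\textbf{Step 2.} \emph{($\cD^\infty$ and $\cD$.)}
Up to null sets, partition $\N\times\R$ into the pieces $\{m\}\times\pm[2^l,2^{l+1})$, and partition $\R$ into the pieces $\pm[2^n+2^l,2^n+2^{l+1})$, where $l,n\in\Z$ and $l<n$. Both partitions consist of dyadic intervals and have infinitely many pieces of each length $2^l$. In both, a dyadic interval either lies in a piece or contains a piece of at least a quarter of its length. Match the pieces according to their lengths, and let $\tau$ act by translation on each piece. This rearrangement has the required properties.
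\end{proof}

\begin{lemma}\label{lem:match}
Let $\cQ$ and $\cP$ be cube systems. There are a rearrangement $\tau$, a bijection $\pi:\cQ\to\cP$ and $\eta>0$ such that
\begin{equation}\label{eq:link}
 |\tau Q\cap\pi Q|\ge\eta\max\{|\tau Q|,|\pi Q|\},\qquad Q\in\cQ .
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau$ from Proposition \ref{prop:comm}, and choose $P(Q)\subseteq\tau Q$ with $|P(Q)|\ge c|Q|$. The cubes $Q$ with a given value $P(Q)=P$ lie in boundedly many generations, and by (q1) there is at most one in each. So their number is bounded by some $m$. Take $N$ as in (q2), and assign to these cubes distinct subcubes of $P$ that are $N$ generations finer. Such a subcube determines $P$. We thus get an injection $\pi_1:\cQ\to\cP$ with $\pi_1Q\subseteq\tau Q$ and $|\pi_1Q|\asymp|Q|$.

By symmetry, there is an injection $\pi_2:\cP\to\cQ$ with $\tau\pi_2P\subseteq P$ and $|\pi_2P|\asymp|P|$. The proof of the Schr\"oder-Bernstein theorem gives a bijection $\pi$ that agrees at each $Q$ with $\pi_1$ or with $\pi_2^{-1}$. It satisfies \eqref{eq:link}.
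\end{proof}

\section{Anisotropic function spaces}\label{sec:spaces}

\subsection{Besov and Triebel-Lizorkin spaces}
Let $\psi,\Psi$ be Schwartz functions whose Fourier transforms have compact support in $(-\frac12,\frac12)^d\setminus\{0\}$ and $(-\frac12,\frac12)^d$, respectively. Put $\psi_j=|\det A|^j\psi(A^j\cdot)$ for $j\in\JJ$, except that $\psi_0=\Psi$ in the inhomogeneous case. We call $(\psi,\Psi)$ an \emph{analyzing pair} if the functions $\widehat{\psi_j}$ have no common zero, apart from the origin in the homogeneous case.

We fix an analyzing pair $(\varphi,\Phi)$ with $\sum_{j\in\JJ}|\widehat{\varphi_j}|^2=1$ on $\R^d\setminus\{0\}$. For instance, take a small ellipsoid $\Omega$ around $0$ with $(A^*)^{-1}\overline\Omega\subseteq\Omega$. Let $g$ be a smooth real function that equals $0$ on $(A^*)^{-1}\overline\Omega$ and $\pi/2$ off $\Omega$. Then $\widehat\Phi=\cos g$ and $\widehat\varphi=\cos g\cdot\sin(g\circ A^*)$ will do.

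The function spaces consist of the tempered distributions for which \eqref{eq:def} is finite, taken modulo polynomials if $\JJ=\Z$. For $q<p=\infty$, the Triebel-Lizorkin quasi-norm is instead
\[
 \sup_{l\in\Z,\,k\in\Z^d}\bigg(\frac1{|Q_{l,k}|}\int_{Q_{l,k}}\ \sum_{j\in\JJ,\,j\ge l}\big(|\det A|^{\alpha j}|f*\varphi_j|\big)^q\,dx\bigg)^{1/q}.
\]
Note that $\FF^\alpha_{p,p}=\BB^\alpha_{p,p}$ and that $\FF^0_{2,2}=L^2$ isometrically.

\subsection{Sequence spaces}\label{sec:seq}
Let $\cQ$ be a cube system. The quasi-norm of $\bb^\alpha_{p,q}(\cQ)$ is obtained by taking the $\ell^p$-norm of the numbers $|Q|^{1/p-\alpha-1/2}c_Q$ within each generation, and then the $\ell^q$-norm over the generations. For sets $E_Q\subseteq Q$, put
\[
 \mathcal N(c;(E_Q))=\Big\|\,\big\|\big(|Q|^{-\alpha-1/2}c_Q\one_{E_Q}\big)_{Q\in\cQ}\big\|_{\ell^q}\Big\|_{L^p}.
\]
The quasi-norm of $\ff^\alpha_{p,q}(\cQ)$ is $\mathcal N(c;(Q))$, unless $q<p=\infty$. In that case it is
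\[
 \sup_{P}\bigg(\frac1{|P|}\int_P\ \sum_{|Q|\le|P|}\big(|Q|^{-\alpha-1/2}|c_Q|\big)^q\one_Q\bigg)^{1/q},
\]
where $P$ runs through the cubes of all generations in $\Z$. In every case, $\ff^\alpha_{p,q}(\cQ_A^\infty)$ is the $\ell^p$-sum of countably many copies of $\ff^\alpha_{p,q}(\cQ_A)$.

The following lemma goes back to Frazier and Jawerth \cite{FJ}. For $\cQ_A$ it is proved in \cite[Section 3]{B08}; see also \cite[Lemma 2.1]{VV2}. It passes at once to $\cQ_A^\infty$.

\begin{lemma}[\cite{B08}]\label{lem:major}
Let $0<\eta<1$, $\alpha\in\R$ and $p,q\in(0,\infty]$. Then $\|c\|_{\ff^\alpha_{p,q}}\asymp\inf\mathcal N(c;(E_Q))$, where the infimum is over all measurable $E_Q\subseteq Q$ with $|E_Q|>\eta|Q|$.
\end{lemma}

\subsection{The $\varphi$-transform}
For $Q=Q_{j,k}$, let $\psi_Q=|Q|^{1/2}\psi_j(\cdot-A^{-j}k)$. Define
\[
 S_\psi f=(\langle f,\psi_Q\rangle)_{Q\in\cQ_A}
 \qquad\text{and}\qquad
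 S_\psi^*c=\sum_{Q\in\cQ_A}c_Q\psi_Q .
\]

\begin{theorem}[\cite{B05,BH,B07}]\label{thm:phi}
Let $(\psi,\Psi)$ be an analyzing pair, $\alpha\in\R$ and $p,q\in(0,\infty]$. Then $S_\psi$ maps $\FF^\alpha_{p,q}(A)$ and $\BB^\alpha_{p,q}(A)$ boundedly into $\ff^\alpha_{p,q}(\cQ_A)$ and $\bb^\alpha_{p,q}(\cQ_A)$, respectively. The operator $S_\psi^*$ is bounded in the opposite direction, with convergence of the series in the sense of distributions (modulo polynomials if $\JJ=\Z$). Moreover, $S_\varphi^*S_\varphi=\id$.
\end{theorem}

See Section 3 of each of the cited papers. The inhomogeneous case with $q<p=\infty$ is reduced to the others in the appendix.

\section{Sufficient conditions for classification}\label{sec:suff}

\subsection{General notation}
Let $\sX(A)$ be the linear span of all spaces $\FF^\alpha_{p,q}(A)$ and $\BB^\alpha_{p,q}(A)$, and let $\sY(\cQ)$ be the span of all sequence spaces on $\cQ$. A \emph{morphism} between two such spans is a linear map that sends each individual space boundedly into the space of the same type and with the same parameters. It is called \emph{unitary} if it has an inverse morphism and is isometric on the Hilbert space $L^2$ or $\ell^2$. Direct sums are formed space by space.

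\subsection{Sequence spaces}

\begin{lemma}\label{lem:compare}
Let $\tau$ be a rearrangement, or an invertible linear map of $\R^d$. Let $\pi:\cQ\to\cP$ be an injection satisfying \eqref{eq:link}, and let $\pi_*c$ be the extension of $c\circ\pi^{-1}$ by zero. Then $\|\pi_*c\|\asymp\|c\|$ for each of the quasi-norms of $\ff^\alpha_{p,q}$ and $\bb^\alpha_{p,q}$.
\end{lemma}

\begin{proof}
By \eqref{eq:link}, $|\pi Q|\asymp|Q|$. Hence $\pi$ and $\pi^{-1}$ send each generation into boundedly many generations, which settles the case of $\bb^\alpha_{p,q}$.

For $\ff^\alpha_{p,q}$, use Lemma \ref{lem:major} to choose $E_Q\subseteq Q$ with $|E_Q|>(1-\eta/2)|Q|$ and $\mathcal N(c;(E_Q))\lesssim\|c\|$. By \eqref{eq:link}, the sets $\tau E_Q\cap\pi Q$ have measure greater than $\frac\eta2|\pi Q|$. Since $\tau$ multiplies all measures by the same constant, Lemma \ref{lem:major} gives $\|\pi_*c\|\lesssim\mathcal N(c;(E_Q))\lesssim\|c\|$. The converse is symmetric.
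\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Lemmas \ref{lem:match} and \ref{lem:compare} show that, for any two cube systems, some bijection $\pi$ induces a unitary morphism $\pi_*:\sY(\cQ)\to\sY(\cP)$.
\end{proof}

\subsection{Function spaces}
Write $S=S_\varphi$ and $\Pi=SS^*$. By Theorem \ref{thm:phi}, $S$ and $S^*$ are morphisms, $S:L^2\to\ell^2$ is an isometry, and $\Pi$ is a projection that is orthogonal on $\ell^2$. We regard elements of $\sY(\cQ_A^\infty)$ as sequences $(c_m)_{m\in\N}$ in $\sY(\cQ_A)$.

\begin{lemma}\label{lem:Pi}
The map $(c_m)_m\mapsto(\Pi c_m)_m$ is a morphism of $\sY(\cQ_A^\infty)$.
\end{lemma}

\begin{proof}
For the spaces $\ff^\alpha_{p,q}$ this is clear, as they are $\ell^p$-sums. For the Besov spaces, let $c^{(j)}$ be the restriction of $c$ to generation $j$. By the support conditions, there is $N$ such that $\langle\varphi_Q,\varphi_{Q'}\rangle=0$ if the generations of $Q$ and $Q'$ differ by more than $N$. As $\Pi$ is bounded on $\bb_{p,p}^{1/p-1/2}=\ell^p$, it follows that
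\[
 \|(\Pi c_m)^{(j)}\|_{\ell^p}\lesssim\sum_{|i-j|\le N}\|c_m^{(i)}\|_{\ell^p}.
\]
Now take the $\ell^p$-norm in $m$ and then the weighted $\ell^q$-norm in $j$.
\end{proof}

\begin{lemma}\label{lem:J}
There are morphisms $J:\sY(\cQ_A^\infty)\to\sX(A)$ and $J^*:\sX(A)\to\sY(\cQ_A^\infty)$ that are mutually adjoint on $\ell^2$ and $L^2$ and satisfy $J^*J=\id$.
\end{lemma}

\begin{proof}
By the proof of Theorem \ref{thm:seq}, we may replace $\cQ_A^\infty$ by $\cQ_A$. Since $A$ is expansive, there is a ball $V\subseteq(-\frac12,\frac12)^d\setminus\{0\}$ whose dilates $(A^*)^jV$, $j\in\Z$, are pairwise disjoint. For large $L\in\N$, choose $\theta$ with $\widehat\theta\in C_c^\infty(V)$ and $\sum_{k\in\Z^d}|\widehat\theta(\xi+k/L)|^2=L^d$. The translates of $\theta$ along $L\Z^d$ are then orthonormal. Put $\iota Q_{j,k}=Q_{j+1,Lk}$. The functions $\theta_{\iota Q}$, $Q\in\cQ_A$, form an orthonormal system.

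For large $M$, the pair $(\theta,0)$ is the difference of the analyzing pairs $(M\varphi+\theta,M\Phi)$ and $(M\varphi,M\Phi)$. So $S_\theta$ and $S_\theta^*$ are morphisms. Moreover, $\iota Q\subseteq LA^{-1}Q$, so Lemma \ref{lem:compare} applies to $\iota$ with $\tau=LA^{-1}$. Hence
\[
 Jc=\sum_Qc_Q\theta_{\iota Q}\qquad\text{and}\qquad J^*f=(\langle f,\theta_{\iota Q}\rangle)_Q
\]
are morphisms, and orthonormality gives $J^*J=\id$.
\end{proof}

\begin{proposition}\label{prop:unitary}
For every expansive $A$, there is a unitary morphism $\sX(A)\to\sY(\cD)$.
\end{proposition}

\begin{proof}
Abbreviate $\sX=\sX(A)$, $\sY=\sY(\cQ_A^\infty)$ and $\Pi^\perp=\id-\Pi$. Define $W_1:\sX\oplus\sY\to\sY$ by
\[
 W_1(f,c)=\big(Sf+\Pi^\perp c_1,\ \Pi c_1+\Pi^\perp c_2,\ \Pi c_2+\Pi^\perp c_3,\ \dots\big).
\]
Its inverse is $e\mapsto\big(S^*e_1,(\Pi^\perp e_m+\Pi e_{m+1})_{m\in\N}\big)$. Both maps are morphisms by Lemma \ref{lem:Pi}. Since $S$ is isometric on $L^2$ and $\Pi$ is the orthogonal projection onto its range, $W_1$ is unitary.

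Next, $c\mapsto(c^{\rm odd},c^{\rm even})=((c_{2m-1})_m,(c_{2m})_m)$ is a unitary morphism $\sY\to\sY\oplus\sY$. Let $c\sqcup c'$ denote the image of $(c,c')$ under its inverse. Define $W_2:\sX\to\sX\oplus\sY$ by
\[
 W_2f=\big((\id-JJ^*)f+J(J^*f)^{\rm odd},\ (J^*f)^{\rm even}\big).
\]
Its inverse is $(g,c)\mapsto(\id-JJ^*)g+J(J^*g\sqcup c)$, and $W_2$ is a unitary morphism by Lemma \ref{lem:J}. It remains to compose $W_1W_2$ with a unitary morphism $\sY\to\sY(\cD)$ from the proof of Theorem \ref{thm:seq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compose the morphism of Proposition \ref{prop:unitary} for $A$ with the inverse of the one for $B$.
\end{proof}

\subsection{Model spaces}\label{sec:models}
Let $\cD_0$ be the set of dyadic subintervals of $[0,1)$. For a function $x$ on $\cD_0$, put $Gx(t)=\|(x(I)\one_I(t))_{I\in\cD_0}\|_{\ell^q}$. The space $\mf_{p,q}$ is defined by $\|x\|=\|Gx\|_{L^p}$, except that
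\[
 \|x\|^q=\sup_{I_0\in\cD_0}\frac1{|I_0|}\sum_{I\subseteq I_0}|x(I)|^q|I|\qquad\text{if } q<p=\infty .
\]
We also put $\mm_{p,q}=\ell^p(\ell^q)$, so that $p$ is the outer exponent in both spaces. Clearly, $\mf_{p,p}\cong\mm_{p,p}=\ell^p$.

\begin{proposition}\label{prop:models}
In the homogeneous and in the inhomogeneous case,
\[
 \FF^\alpha_{p,q}(A)\cong\mf_{p,q}\cong\ell^p(\mf_{p,q})\qquad\text{and}\qquad\BB^\alpha_{p,q}(A)\cong\mm_{q,p}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:unitary}, it suffices to consider the sequence spaces on $\cD$, and a diagonal operator removes the weights. The claim for Besov spaces follows. Write $Z=\mf_{p,q}$. For $\JJ=\N_0$, the space $\ff^\alpha_{p,q}(\cD)$ is isomorphic to $\ell^p(Z)$.

For $\JJ=\Z$, split $\cD$ into two families. The intervals having $0$ as an endpoint contribute $\ell^p$ by Lemma \ref{lem:major}, because their outer halves are disjoint. The others are the dyadic subintervals of the sets $\pm[2^l,2^{l+1})$, and after rescaling they contribute $\ell^p(Z)$. So $\ff^\alpha_{p,q}(\cD)\cong\ell^p\oplus\ell^p(Z)$. The same splitting of $\cD_0$ gives $Z\cong\ell^p\oplus\ell^p(Z)$. Taking $\ell^p$-sums in this relation yields $\ell^p(Z)\cong\ell^p\oplus\ell^p(Z)\cong Z$.
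\end{proof}

\section{Necessary conditions for classification}\label{sec:nec}

In this section we separate the model spaces.

\begin{theorem}\label{thm:nec}
Let $X\in\{\mf_{p,q},\mm_{p,q}\}$ and $Y\in\{\mf_{r,s},\mm_{r,s}\}$, where $p,q,r,s\in(0,\infty]$. If $X\cong Y$, then $(p,q)=(r,s)$. Moreover, $\mf_{p,q}\not\cong\mm_{p,q}$ for $p\ne q$.
\end{theorem}

\subsection{General notation}
Each model space with exponents $p,q$ is a quasi-Banach lattice of sequences. By Minkowski's inequality, it is $\min\{p,q\}$-convex and $\max\{p,q\}$-concave with constant one. In particular, $\|\cdot\|^\kappa$ is subadditive for $\kappa=\min\{1,p,q\}$.

Let $\chi_{I,k}$ be the indicator function of the family of all subintervals of $I$ of generation $k$. The vectors $\chi_{[0,1),k}$ span $\ell^q$ isometrically in $\mf_{p,q}$. If $p,q\ge1$, averaging over each generation is a bounded projection onto this subspace. Together with $\mf_{p,q}\cong\ell^p(\mf_{p,q})$, this shows:
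\begin{equation}\label{eq:contain}
 \text{$\mm_{p,q}$ embeds into $\mf_{p,q}$, and is complemented in it if $p,q\ge1$.}
\end{equation}
Of course, $\ell^p$ and $\ell^q$ are complemented in $\mm_{p,q}$. In particular, a model space is separable exactly when $p,q<\infty$.

For a finite family of vectors, we write $\|(y_j)\|_\pm=\max_\pm\|\sum_j\pm y_j\|$. For a functional $g$ on a Banach lattice, $|g|$ denotes its modulus, so that $|g(y)|\le|g|(|y|)$ and $\||g|\|=\|g\|$.

Two facts from Banach space theory will be used.
\begin{enumerate}
\item[(b1)] The dual of a $v$-convex Banach lattice, $1<v<\infty$, has cotype $\max\{2,v'\}$, where $1/v+1/v'=1$; see \cite[Sections 1.d and 1.f]{LT}.
\item[(b2)] For $1\le p<\infty$, the identities of the spaces $\ell^p_n$, $n\in\N$, do not factor through $\ell^\infty$ with uniformly bounded constants. Equivalently, their projection constants are unbounded; see \cite{TJ}.
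\end{enumerate}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:K}
In every model space,
\(
 \big\|\max_j|y_j|\big\|\le\big\|(\sum_j|y_j|^2)^{1/2}\big\|\lesssim\|(y_j)\|_\pm .
\)
\end{lemma}

\begin{proof}
Khintchine's inequality gives $(\sum_j|y_j|^2)^{1/2}\lesssim(\mathbb E|\sum_j\pm y_j|^\kappa)^{1/\kappa}$ in each coordinate. Now use $\kappa$-convexity.
\end{proof}

\begin{lemma}\label{lem:block}
Let $(y_k)$ be a bounded sequence in a separable model space, let $F$ be a finite set of coordinates, and let $\eps>0$. There are arbitrarily large $k<k'$ and a finitely supported vector $y$ vanishing on $F$ such that $\|y_k-y_{k'}-y\|<\eps$.
\end{lemma}

\begin{proof}
A subsequence of $(y_k)$ converges on $F$, and the finitely supported vectors are dense.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $p<\infty$ and let $(y_n)$ be bounded in $\mf_{p,q}$. Suppose that $\int_{\{Gy_n>n\}}(Gy_n)^p\ge\eps$ for all $n$. Then for each $m$ there is a set $F$ of $m$ indices with $\|(y_n)_{n\in F}\|_\pm\gtrsim(\eps m)^{1/p}$.
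\end{lemma}

\begin{proof}
The measures of the sets $E_n=\{Gy_n>n\}$ tend to zero. Choose $n_1<\dots<n_m$ such that $\int_{E_{n_k}}(Gy_{n_i})^p\le\eps/(2m)$ for $i<k$. The sets $E_{n_i}\setminus\bigcup_{k>i}E_{n_k}$ are disjoint, whence $\int\max_i(Gy_{n_i})^p\ge\eps m/2$. Apply Lemma \ref{lem:K}.
\end{proof}

\subsection{Subspaces and complemented subspaces}

\begin{proposition}\label{prop:order}
If $p<q<\infty$, or if $p<1$ and $q=\infty$, then $\mm_{q,p}$ does not embed into $\mf_{p,q}$.
\end{proposition}

\begin{proof}
Suppose that $T:\ell^q(\ell^p)\to\mf_{p,q}$ is an embedding, and fix $i\in\N$. If $q<\infty$, Lemma \ref{lem:block} provides disjointly supported unit vectors $u_1,u_2,\dots$ in the $i$-th summand $\ell^p$ and disjointly supported $y_1,y_2,\dots$ with $\|Tu_j-y_j\|\le2^{-i-j}$. We then put $w=q$. If $q=\infty$, let $(u_j)$ be the standard basis of that summand, and put $y_j=Tu_j$ and $w=1$.

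In both cases, $p<w$ and $G(\sum_jy_j)^w\le\sum_j(Gy_j)^w$. Hence, for large $n$,
\[
 cn\le\Big\|\sum_{j\le n}y_j\Big\|^p\le i^pn^{p/w}+\sum_{j\le n}\int_{\{Gy_j>i\}}(Gy_j)^p ,
\]
where $c>0$ does not depend on $i$. So one of these integrals is at least $c/2$. Denote the corresponding vectors by $u^{(i)}$ and $y^{(i)}$.

Lemma \ref{lem:conc} gives sets $F$ of any size $m$ with $\|(y^{(i)})_{i\in F}\|_\pm\gtrsim m^{1/p}$. On the other hand, $\|(u^{(i)})_{i\in F}\|_\pm=m^{1/q}$ and $\|Tu^{(i)}-y^{(i)}\|\le2^{-i}$. This is impossible for large $m$.
\end{proof}

If $p,q\geq1$ and one exponent is infinite, the model space contains every separable Banach space. We then have to consider complemented subspaces.

\begin{proposition}\label{prop:compl}
Let $1\le u<\infty$ and $\max\{2,u\}<v\le\infty$.
\begin{enumerate}
\item[(i)] If $v<\infty$, then $\ell^v$ is not complemented in $\mf_{u,\infty}$.
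\item[(ii)] If $1\le w<\infty$, then $\ell^w(\ell^v)$ is not complemented in $\mf_{\infty,u}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts, suppose that $RT=\id$ exhibits the given space as complemented.

(i) Put $y_j=Te_j$ and $g_j(y)=(Ry)_j$. Then $g_j(y_j)=1$ and $\|(y_j)_{j\in F}\|_\pm\lesssim(\#F)^{1/v}$. Since $v>u$, Lemma \ref{lem:conc} applied to subsequences shows that the functions $(Gy_j)^u$ are uniformly integrable. As $Gy$ is a supremum here, there is thus $M$ such that
\[
 \|y_j\one_{\{|y_j|>M\}}\|\le(2\|R\|)^{-1}\qquad\text{for all } j .
\]

Fix $m$, and let $F$ be a random $m$-element subset of $\{1,\dots,n\}$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:K}, $\|\sum_{i\le n}|y_i|\,\|\lesssim n^{1/2+1/v}$. Therefore,
\[
 \mathbb E\sum_{i,j\in F,\ i\ne j}|g_j|(|y_i|)\le\frac{m^2}{n^2}\sum_{i,j\le n}|g_j|(|y_i|)\lesssim m^2n^{1/v-1/2}.
\]
Since $v>2$, we can choose $n$ and $F$ so that the sum on the left is at most $1/4$.

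For $j\in F$, let $z_j$ be the restriction of $y_j$ to the set on which $\max_{i\in F\setminus\{j\}}|y_i|<|y_j|\le M$. The $z_j$ have disjoint supports, so $\|(z_j)\|_\pm\le M$. The difference $y_j-z_j$ is the sum of $y_j\one_{\{|y_j|>M\}}$ and a vector dominated by $\sum_{i\in F\setminus\{j\}}|y_i|$. Hence $|g_j(z_j)|\ge1/4$. Lemma \ref{lem:K} in $\ell^v$ now gives $m^{1/v}\lesssim\|(Rz_j)\|_\pm\lesssim M$, which fails for large $m$.

\smallskip
(ii) Let $e_{i,j}$ be the $j$-th basis vector of the $i$-th summand $\ell^v$. Put $y_{i,j}=Te_{i,j}$ and $g_{i,j}(y)=(Ry)_{i,j}$. We consider $i\le m$ and $j\le n$, and all constants below are independent of $m$ and $n$.

\smallskip\noindent\textbf{Step 1.} \emph{(Localization.)}
By Lemma \ref{lem:K} and H\"older's inequality,
\[
 \Big\|\Big(\sum_{j\le n}|y_{i,j}|^u\Big)^{1/u}\Big\|^u\lesssim n^\gamma,\qquad\text{where}\quad\gamma=1-\frac u{\max\{2,u\}}+\frac uv<1 .
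\]
Apply Lemma \ref{lem:major} with $\eta=3/4$ to this vector and to each $y_{i,j}$, and intersect the resulting sets. We obtain $E_{i,j}(I)\subseteq I$ with $|E_{i,j}(I)|>|I|/2$ such that the functions $h_{i,j}=\sum_I|y_{i,j}(I)|^u\one_{E_{i,j}(I)}$ satisfy
\[
 h_{i,j}\le C\qquad\text{and}\qquad\sum_{j\le n}h_{i,j}\le Cn^\gamma\qquad\text{almost everywhere.}
\]
For a measurable set $H\subseteq[0,1)$, define
\[
 y_{i,j}^H(I)=y_{i,j}(I)\,\frac{|E_{i,j}(I)\cap H|}{|E_{i,j}(I)|}.
\]
This vector is additive in $H$. Let $H_1,\dots,H_m$ be disjoint, and let $j_1,\dots,j_m\le n$. At each $I$, the fractions defining the vectors $y_{i,j_i}^{H_i}$ add up to at most $2$. So H\"older's inequality gives, for each $I_0\in\cD_0$,
\begin{equation}\label{eq:carleson}
 \sum_{I\subseteq I_0}\Big(\sum_{i\le m}|y_{i,j_i}^{H_i}(I)|\Big)^u|I|\le2^u\sum_{i\le m}\int_{I_0\cap H_i}h_{i,j_i}.
\end{equation}
Let $H_{i,j}=\{h_{i,j}>\eps\}$. By \eqref{eq:carleson} with a single nonempty set, $\|y_{i,j}-y_{i,j}^{H_{i,j}}\|\le2\eps^{1/u}$. Fix $\eps$ such that $2\eps^{1/u}\|R\|\le1/4$.

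\smallskip\noindent\textbf{Step 2.} \emph{(Random selection.)}
The set functions $\mu_{i,j}(H)=|g_{i,j}|(|y^H_{i,j}|)$ are nonnegative, finitely additive and uniformly bounded, and they vanish on null sets. Choose $j_1,\dots,j_m$ independently and uniformly from $\{1,\dots,n\}$. Since $\sum_{j\le n}\one_{H_{k,j}}\le Cn^\gamma/\eps$ for each $k$,
\[
 \mathbb E\sum_{i\ne k}\mu_{i,j_i}(H_{k,j_k})\lesssim m^2n^{\gamma-1}.
\]
Given $m$, choose $n$ and the indices $j_i$ so that this sum is at most $1/4$. Put
\[
 H_i=H_{i,j_i}\setminus\bigcup_{k\ne i}H_{k,j_k}\qquad\text{and}\qquad z_i=y_{i,j_i}^{H_i}.
\]
Then $|g_{i,j_i}(z_i)|\ge1/2$, whereas \eqref{eq:carleson} gives $\|(z_i)\|_\pm\lesssim1$. Lemma \ref{lem:K} in $\ell^w(\ell^v)$ yields $m^{1/w}\lesssim\|(Rz_i)\|_\pm\lesssim1$, which fails for large $m$.
\end{proof}

\subsection{Triebel-Lizorkin spaces versus mixed sequence spaces}

\begin{proposition}\label{prop:BF}
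If $p\ne q$, then $\mf_{p,q}\not\cong\mm_{p,q}$.
\end{proposition}

\begin{proof}
Suppose that $T:\mf_{p,q}\to\mm_{p,q}$ is an isomorphism. We write $y=(y(i))_{i\in\N}$ with $y(i)\in\ell^q$ for the elements of $\mm_{p,q}$, and $e_I$ for the unit sequences on $\cD_0$.

\smallskip\noindent\emph{Case 1: $p,q<\infty$.}
Enumerate $\cD_0$ and apply Lemma \ref{lem:block} successively to the sequences $(T\chi_{I,k})_k$. We obtain disjointly supported vectors $x_I=2^{-1/q}(\chi_{I,k_I}-\chi_{I,k_I'})$ and disjointly supported vectors $y_I$ such that
\[
 \sum_I\big(\|Tx_I-y_I\|/\|x_I\|\big)^\kappa
\]
is as small as we please. Then $\|\sum_Ia_Iy_I\|\asymp\|\sum_Ia_Ix_I\|$ for all finitely supported scalars $(a_I)$. Note that $Gx_I=\one_I$. Put $t=p/q\ne1$ and $w_I=(\|y_I(i)\|_q^q)_{i\in\N}\in\ell^t$. Taking $q$-th powers gives
\begin{equation}\label{eq:cone}
 \Big\|\sum_I\lambda_Iw_I\Big\|_{\ell^t}\asymp\Big\|\sum_I\lambda_I\one_I\Big\|_{L^t}\qquad\text{for all finitely supported }\lambda\ge0 .
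\end{equation}
Let $W_l(I_0)$ be the sum of the $w_I$ over the subintervals $I$ of $I_0$ of generation $l$.

Suppose that $t<1$, and write $W_l=W_l([0,1))$. Then $\|W_l\|_{\ell^t}\asymp1$, while $\|W_l\|_{\ell^1}\lesssim2^{l(1-1/t)}\to0$. Hence there are $l_1<l_2<\dots$ and disjoint sets of coordinates on which the vectors $W_{l_i}$ have $\ell^t$-norm $\gtrsim1$. All entries are nonnegative, so $\|\sum_{i\le n}W_{l_i}\|_{\ell^t}\gtrsim n^{1/t}$. By \eqref{eq:cone}, this norm is $\asymp n$, a contradiction.

Suppose that $t>1$. Along a subsequence, $W_l(I_0)$ converges weakly to some $\mu(I_0)\in\ell^t$ for every $I_0$. The coordinates $\mu_i$ of $\mu$ are nonnegative and additive on $\cD_0$. By \eqref{eq:cone}, every convex combination of the vectors $W_l(I_0)$ with large $l$ has norm $\asymp|I_0|^{1/t}$. Mazur's lemma therefore gives $\|\mu(I_0)\|_{\ell^t}\asymp|I_0|^{1/t}$, and hence
\[
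 \sum_{i\in\N}\ \sum_{|I|=2^{-l}}\mu_i(I)^t\asymp1\qquad\text{for all } l .
\]
The inner sum is at most $\mu_i([0,1))^t$, which is summable in $i$. It is also $\lesssim\mu_i([0,1))\,2^{-l(t-1)/t}$, so it tends to zero as $l\to\infty$. This contradicts the dominated convergence theorem.

\smallskip\noindent\emph{Case 2: $p<q=\infty$.}
Let $P_N$ be the projection onto the first $N$ summands of $\mm_{p,\infty}$. We claim that for each $\eps>0$ there is $N$ such that
\begin{equation}\label{eq:tail}
 \|(\id-P_N)Tx\|\le\eps
\end{equation}
whenever $x$ is finitely supported, vanishes on the generations below $N$, and satisfies $|x|\le1$. Otherwise, we could choose disjointly supported $x_1,x_2,\dots$ with $|x_i|\le1$, and $N_1<N_2<\dots$, such that $\|(P_{N_{i+1}}-P_{N_i})Tx_i\|>\eps$. Lemma \ref{lem:K} would give $\eps n^{1/p}\lesssim\|(x_i)_{i\le n}\|_\pm\le1$ for all $n$. This proves the claim.

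Fix a small $\eps$ and the corresponding $N$. The range of $P_N$ is isomorphic to $\ell^\infty$. Let $l\ge N$.

If $p<1$, take $x=\chi_{[0,1),l}$, which has norm one. The triangle inequality in $\ell^\infty$ gives $\|P_NTx\|\le C_N2^{l(1-1/p)}$, which tends to zero. For small $\eps$, this and \eqref{eq:tail} contradict the boundedness of $T^{-1}$.

If $p\ge1$, let $R_l$ be the restriction to generation $l$. Its range is isometric to $\ell^p_{2^l}$. On this range, consider the operator $V=R_lT^{-1}(\id-P_N)T$. Testing \eqref{eq:tail} with random sign vectors $x$ gives
\[
 2^{-l}|\tr V|=\Big|\mathbb E\,2^{-l}\sum_Ix(I)(Vx)(I)\Big|\le\eps\|T^{-1}\|\le\frac12 .
\]
The operator $\id-V=R_lT^{-1}P_NT$ factors through $\ell^\infty$ with a constant independent of $l$. So does the average of its conjugates under all signed permutations. This average equals $(1-2^{-l}\tr V)\id$, which contradicts (b2).

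\smallskip\noindent\emph{Case 3: $q<p=\infty$.}
Let $y_I=Te_I$ and $\eps=(2\|T^{-1}\|)^{-1}$. For $i\in\N$, put $\mathcal S_i=\{I:\|y_I(i)\|_q>\eps\}$. If $F\subseteq\cD_0$ is a finite chain or antichain for inclusion, then $\|(e_I)_{I\in F}\|_\pm\le2^{1/q}$. If also $F\subseteq\mathcal S_i$, then Minkowski's inequality and Lemma \ref{lem:K} in $\ell^q$ give
\[
 \eps\,(\#F)^{1/\max\{2,q\}}\le\Big\|\Big(\sum_{I\in F}|y_I(i)|^2\Big)^{1/2}\Big\|_q\lesssim1 .
\]
Thus all chains and antichains in $\mathcal S_i$ have at most $n_0$ elements, for some $n_0$ independent of $i$. Removing the maximal elements repeatedly shows that $\#\mathcal S_i\le n_0^2$.

Put $z_I(i)=y_I(i)$ if $I\in\mathcal S_i$, and $z_I(i)=0$ otherwise. Then $\|(z_I)_{I\in F}\|_\pm\lesssim1$ for \emph{every} finite $F\subseteq\cD_0$. Moreover, $\|y_I-z_I\|\le\eps$, so that $|(T^{-1}z_I)(I)|\ge1/2$. Lemma \ref{lem:K} yields
\[
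 \|\one_F\|_{\mf_{\infty,q}}\lesssim\|(T^{-1}z_I)_{I\in F}\|_\pm\lesssim1 .
\]
But if $F$ consists of the first $l$ generations, then $\|\one_F\|=l^{1/q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
The last assertion is Proposition \ref{prop:BF}. For the first one, suppose that $X\cong Y$.

\smallskip\noindent\textbf{Step 1.} \emph{(The sets $\{p,q\}$ and $\{r,s\}$ agree.)}
Assume first that both spaces are separable. If $\ell^u$ embeds into $Y$, then Lemma \ref{lem:block} provides disjointly supported $y_j\in Y$ with $\|y_j\|\asymp1$ and $\|\sum_{j\le n}y_j\|\asymp n^{1/u}$. Convexity and concavity force $\min\{r,s\}\le u\le\max\{r,s\}$. By \eqref{eq:contain}, this applies to $u=p$ and $u=q$. The claim follows by symmetry.

Otherwise, $\max\{p,q\}=\max\{r,s\}=\infty$. Put $u=\min\{p,q\}$ and $v=\min\{r,s\}$, and suppose that $u<v$. If $u<1$, then $Y$ contains $\ell^u$, although $\|\cdot\|_Y^{\min\{1,v\}}$ is subadditive. This is impossible. So $u\ge1$, and by \eqref{eq:contain} both $\ell^u$ and $\ell^v$ are complemented in $X\cong Y$. There are three possibilities.
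\begin{itemize}
\item If $v=\infty$, then $Y\cong\ell^\infty$, which contradicts (b2).
\item If $v<\infty$ and $u<2$, then $Y^*$ contains $\ell^{u'}$ with $u'>\max\{2,v'\}$, which contradicts (b1).
\item If $2\le u<v<\infty$, then $\ell^v$ is complemented in $\mf_{u,\infty}$ or in $\mf_{\infty,u}$. This contradicts Proposition \ref{prop:compl}, with $w=v$ in part (ii).
\end{itemize}
By symmetry, $u=v$.

\smallskip\noindent\textbf{Step 2.} \emph{(The order agrees.)}
It remains to exclude that $p<q$ and $(r,s)=(q,p)$. In that case, \eqref{eq:contain} shows that $\mm_{q,p}$ embeds into $Y\cong X$, and hence into $\mf_{p,q}$. By Proposition \ref{prop:order}, we must have $p\ge1$ and $q=\infty$. But then $\mm_{p,\infty}$ is complemented in $X\cong Y$, and hence in $\mf_{\infty,p}$. This contradicts Proposition \ref{prop:compl}(ii) with $u=w=p$ and $v=\infty$. \qed

\subsection{Proof of Theorem \ref{thm:class}}
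Proposition \ref{prop:models} shows that (ii) implies (i). Conversely, by that proposition and Theorem \ref{thm:nec}, two isomorphic spaces of the same type have the same exponents. If $\FF^\alpha_{p,q}(A)\cong\BB^\beta_{r,s}(B)$, then $\mf_{p,q}\cong\mm_{s,r}$. Theorem \ref{thm:nec} gives first $(p,q)=(s,r)$ and then $p=q$. \qed

\appendix

\section{A postponed proof}

\begin{proof}[Proof of Theorem \ref{thm:phi} for $\JJ=\N_0$ and $q<p=\infty$]
Let $g$ be a tempered distribution with spectrum in a fixed compact set. The standard estimate $|g(x)|^q\lesssim\int|g(y)|^q(1+|x-y|)^{-d-1}\,dy$ shows that $\|g\|_{L^\infty}$ is comparable to the supremum of the $L^q$-averages of $g$ over the cubes of any one generation. By dilation, $\FF^\alpha_{\infty,q}(A)$ embeds into $\BB^\alpha_{\infty,\infty}(A)$. Moreover, the two quasi-norms are equivalent on distributions with spectrum in a fixed ball. The same holds for $\ff^\alpha_{\infty,q}$ and $\bb^\alpha_{\infty,\infty}$ on sequences supported in a fixed finite set of generations.

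If the spectrum of a distribution avoids a sufficiently large ball, then its homogeneous and inhomogeneous quasi-norms agree, and so do its coefficients. Choose $\zeta$ such that $\widehat\zeta\in C_c^\infty(\R^d)$ equals one near that ball, and write $f=\zeta*f+(f-\zeta*f)$. Likewise, split a sequence into its first $j_0$ generations and the rest, with $j_0$ large and fixed. The theorem for $\BB^\alpha_{\infty,\infty}(A)$ applies to the first parts, and the homogeneous theorem applies to the second parts. Finally, $S_\varphi^*S_\varphi=\id$ holds on the larger space $\BB^\alpha_{\infty,\infty}(A)$.
\end{proof}

\end{document}
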